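\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Gen}{\mathcal{G}}

\title{Levelness of Nearly Gorenstein Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

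\begin{abstract}
Hibi and Seyed Fakhari conjectured that every nearly Gorenstein normal homogeneous toric ring is level.
We prove that this holds for polytopes of dimension at most three and fails in every higher dimension.
In fact, the generator degrees of the canonical and anticanonical modules of such a ring can be prescribed freely and independently, and in dimension $d$ the largest possible spread of the former is asymptotic to $d/2$.
We also prove levelness for nearly Gorenstein polymatroids, which settles the conjecture of Hibi and Seyed Fakhari on $G$-polytopes for all graphs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an infinite field and $\NN$ is the set of nonnegative integers.

A lattice polytope $P\subset\RR^d$ has an \emph{Ehrhart ring} $A(P)$, whose degree $k$ part has a monomial basis indexed by $kP\cap\ZZ^d$.
This ring is generated in degree one exactly when $P$ has the \emph{integer decomposition property}, or is \emph{IDP} for short.
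Every normal homogeneous toric ring is the Ehrhart ring of an IDP polytope.

Two weakenings of the Gorenstein property concern us, and both are conditions on the canonical module $\omega$ of $A(P)$.
The polytope $P$ is \emph{level} if $\omega$ is generated in a single degree.
It is \emph{nearly Gorenstein} if $\omega\cdot\omega^{-1}$ contains the graded maximal ideal \cite{HHS}.
Hall, K\"olbl, Matsushita and Miyashita \cite{HKMM} showed that a nearly Gorenstein polytope of codegree $a$ is the Minkowski sum of its floor polytope $\floor{aP}$ and its remainder polytope $\{P\}$.
They deduced that nearly Gorenstein IDP $(0,1)$-polytopes are level \cite[Corollary~4.4]{HKMM}.

Miyashita \cite{Miy} found nearly Gorenstein standard graded domains which are not level, but the normal toric case remained open.
Recently, Hibi and Seyed Fakhari \cite[Introduction]{HSF} conjectured that every nearly Gorenstein normal homogeneous toric ring is level.
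They singled out the case of $G$-polytopes, which are polymatroids attached to a graph $G$, and proved it for complete and complete bipartite graphs.
Hibi and Miyashita \cite{HiMi} then proved that nearly Gorenstein IDP polytopes have unimodal $h^*$-vectors.
Their results also imply that the degrees of the minimal generators of $\omega$ differ by at most $d/2$ (see Corollary~\ref{cor:spread}).

In this paper we settle both forms of the conjecture.
Our first theorem determines the dimensions in which the general form is true.

\begin{theorem}[Corollary~\ref{cor:spread} and Theorem~\ref{thm:three}]\label{thm:main}
Every nearly Gorenstein IDP polytope of dimension $d$ is level if and only if $d\le 3$.
\end{theorem}

Section~\ref{sec:prelim} translates the problem into one about lattice points in Minkowski sums.
In Section~\ref{sec:nonlevel} we construct the counterexamples.
The smallest has twelve vertices and is written out in Example~\ref{ex:four}.
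It is the first member of a family showing that the bound $d/2$ is asymptotically optimal.

\begin{theorem}[Corollary~\ref{cor:spread}]\label{thm:spread_intro}
Let $\Delta(d)$ be the largest difference between the degrees of two minimal generators of $\omega$, over all nearly Gorenstein IDP polytopes of dimension $d$.
Then
\[
d/2-O(\sqrt d)\le \Delta(d)\le d/2 .
\]
\end{theorem}

If the dimension is allowed to grow, nothing at all survives of the conjecture.
For a non-Gorenstein nearly Gorenstein IDP polytope of codegree $a$, the modules $\omega$ and $\omega^{-1}$ begin in degrees $a$ and $1-a$.
We show that this is the only restriction.

\begin{theorem}[Corollary~\ref{cor:any}]\label{thm:any_intro}
Let $a\ge1$, and let $A,B\subset\NN$ be finite sets containing $0$.
There is a nearly Gorenstein IDP polytope of codegree $a$ for which the sets of degrees of the minimal generators of $\omega$ and $\omega^{-1}$ are exactly $a+A$ and $1-a+B$.
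\end{theorem}

The reason is a converse to the decomposition theorem of \cite{HKMM}.
Every decomposition of an IDP polytope which is compatible with lattice points occurs on a face of a nearly Gorenstein polytope, with the same generator degrees up to a shift (Theorem~\ref{thm:universal}).

Section~\ref{sec:level} contains the positive results.
The three-dimensional case of Theorem~\ref{thm:main} is proved there without using the classification of reflexive polytopes.
We close with the special form of the conjecture, which turns out to be true in greater generality.

\begin{theorem}[Corollary~\ref{cor:polymatroid}]\label{thm:poly_intro}
Every nearly Gorenstein integral polymatroid is level.
In particular, every nearly Gorenstein $G$-polytope is level, for every graph $G$.
\end{theorem}

Our counterexamples are not smooth.
We do not decide the conjecture for smooth polytopes, where it is a special case of a question of Oda (see Question~\ref{q:smooth}).

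\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}

\subsection{Ehrhart rings and Minkowski summands}

Let $P\subset\RR^d$ be a $d$-dimensional lattice polytope, and let $n_F$ be the primitive inner normal of a facet $F$ of $P$.
For a polytope $V\subset\RR^d$ and a point $x$, put
\[
V_\ZZ=V\cap\ZZ^d,\qquad h_F(V)=-\min_{v\in V}n_F(v),\qquad \delta_F(x;V)=n_F(x)+h_F(V).
\]
The function $h_F$ is additive under Minkowski sums.
If the normal fan of $P$ refines that of $V$, then $V$ is cut out by the inequalities $\delta_F(x;V)\ge0$.
This applies to $iU+jW$ for all $i,j\ge0$ whenever $P=U+W$.

The \emph{codegree} $a_P$ is the least $k\geq 1$ such that $kP$ has an interior lattice point.
The $h^*$-polynomial of $P$ has degree $s=d+1-a_P$.
By \cite[Proposition~2.7]{HKMM}, the degree $k$ parts of $\omega$ and $\omega^{-1}$ have monomial bases indexed by
\begin{align*}
\Omega_k&=\{y\in\ZZ^d : n_F(y)+kh_F(P)\ge 1\text{ for all }F\},\\
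\Omega^-_k&=\{y\in\ZZ^d : n_F(y)+kh_F(P)\ge -1\text{ for all }F\}.
\end{align*}
In particular, none of the properties studied here depends on $\kk$.
For $a=a_P$, the floor and remainder polytopes are $\floor{aP}=\conv(\Omega_a)$ and $\{P\}=\conv(\Omega^-_{1-a})$.

\begin{definition}
A \emph{lattice decomposition} of $P$ is a pair $(U,W)$ of lattice polytopes with $P=U+W$ and $P_\ZZ=U_\ZZ+W_\ZZ$.
For $V\in\{U,W\}$ we set
\[
\Gen(V)=\{0\}\cup\{j\ge1 : (V+jP)_\ZZ\ne (V+(j-1)P)_\ZZ+P_\ZZ\}.
\]
\end{definition}

When $P$ is IDP, $\Gen(V)$ is the set of degrees of the minimal generators of the $A(P)$-module with basis $\bigsqcup_{j\ge0}(V+jP)_\ZZ$.

\begin{theorem}[{\cite[Theorems~1.1 and 1.2, Lemma~3.4]{HKMM}}]\label{thm:HKMM}
Let $a=a_P$, $U=\floor{aP}$ and $W=\{P\}$.
\begin{enumerate}
\item If $P$ is nearly Gorenstein, then $(U,W)$ is a lattice decomposition of $P$.
\item If $P=U+W$, then $h_F(U)=ah_F(P)-1$ and $h_F(W)=1-(a-1)h_F(P)$ for all $F$.
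If moreover $a=1$, then $W$ is reflexive.
\end{enumerate}
\end{theorem}

In the situation of (2), the origin $o=0$ satisfies the hypothesis of the next lemma.

\begin{lemma}\label{lem:criterion}
Let $P=U+W$ for lattice polytopes $U,W$, and let $a\ge1$.
Suppose that $o\in\ZZ^d$ satisfies $\delta_F(o;(a-1)U+aW)=1$ for every facet $F$ of $P$.
\begin{enumerate}
\item We have $\Omega_{a+j}=o+(U+jP)_\ZZ$ for $j\ge0$.
If $W$ is not a point, then $\Omega_k=\varnothing$ for $k<a$.
\item We have $\Omega^-_{1-a+j}=-o+(W+jP)_\ZZ$ for $j\ge0$.
If $U$ is not a point, then $\Omega^-_k=\varnothing$ for $k<1-a$.
\item If $P$ is IDP and $(U,W)$ is a lattice decomposition, then $P$ is nearly Gorenstein.
If, in addition, neither summand is a point, then $a_P=a$, and the minimal generators of $\omega$ and $\omega^{-1}$ have degrees exactly $a+\Gen(U)$ and $1-a+\Gen(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
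The hypothesis reads $n_F(o)+ah_F(P)-h_F(U)=1$.
Hence, for $j\in\ZZ$, a lattice point $y$ lies in $\Omega_{a+j}$ if and only if
\[
n_F(y-o)+h_F(U)+jh_F(P)\ge0\quad\text{for all }F.
\]
For $j\ge0$ this says that $y-o\in U+jP$.
For $j<0$ it says that every $n_F$ is nonnegative on $(y-o)+W+(-j-1)P$.
That polytope is then $\{0\}$, so $W$ is a point.
This proves (1).

Likewise, $y\in\Omega^-_{1-a+j}$ if and only if $n_F(y+o)+h_F(W)+jh_F(P)\ge0$ for all $F$, which gives (2).

For (3), write a lattice point of $P$ as $u+w=(u+o)+(w-o)$ with $u\in U_\ZZ$ and $w\in W_\ZZ$.
It lies in $\Omega_a+\Omega^-_{1-a}$.
So $\omega\cdot\omega^{-1}$ contains all monomials of degree one, and these generate the maximal ideal.
The remaining claims follow from (1) and (2).
\end{proof}

\subsection{Lattice points in Minkowski sums}

We use two known results.

\begin{theorem}[{\cite{Fak,HNPS}}]\label{thm:plane}
Let $V,V'\subset\RR^2$ be lattice polytopes such that the normal fan of $V'$ refines that of $V$.
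Then $(V+V')_\ZZ=V_\ZZ+V'_\ZZ$.
In particular, lattice polygons are IDP.
\end{theorem}

Here $V$ may be a point or a segment.
In the latter case, any line parallel to $V$ which meets $V'$ does so in an interval of lattice length at least one, and the claim is immediate.

\begin{theorem}[{\cite[Theorem~1.3.3]{BGT}}]\label{thm:BGT}
If $V$ is a lattice polytope and $j\ge\max(1,\dim V-1)$, then $((j+1)V)_\ZZ=V_\ZZ+(jV)_\ZZ$.
\end{theorem}

We also need two simple observations.

\begin{lemma}\label{lem:large}
Let $(U,W)$ be a lattice decomposition of an IDP polytope $P$, and let $V\in\{U,W\}$.
Then $(V+nP)_\ZZ=V_\ZZ+(nP)_\ZZ$ for all large $n$.
\end{lemma}

\begin{proof}
The module with basis $\bigsqcup_j(V+jP)_\ZZ$ is finitely generated by Gordan's lemma.
Let $p$ be a vertex of $P$, and let $v$ be the vertex of $V$ minimising $n_F$ for all $F\ni p$.
If $x\in V+jP$, then $x+Kp-v\in(j+K)P$ for large $K$.
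Thus, modulo the submodule generated in degree zero, every element is killed by a power of each vertex monomial.
The vertex monomials generate an ideal of finite colength, so the quotient has finite length.
\end{proof}

\begin{lemma}\label{lem:product}
If $(U_i,W_i)$ is a lattice decomposition of an IDP polytope $P_i$ for $i=1,2$, then $(U_1\times U_2,W_1\times W_2)$ is a lattice decomposition of the IDP polytope $P_1\times P_2$.
Moreover, $\Gen(U_1\times U_2)=\Gen(U_1)\cup\Gen(U_2)$, and likewise for the $W_i$.
\end{lemma}

\begin{proof}
A lattice point of a product decomposes if and only if both of its components do.
\end{proof}

\section{Non-level nearly Gorenstein polytopes}\label{sec:nonlevel}

\subsection{Thickened Reeve simplices}

Fix $g\ge2$ and put $q=g+1$.
Let $v_1,\dots,v_{g-1}$, $v'_1,\dots,v'_{g-1}$, $e$ be a basis of $\ZZ^{2g-1}$.
Set $v_g=0$, and define $v'_g$ by
\[
v'_1+\dots+v'_g=\sigma+qe,\qquad\text{where }\sigma=v_1+\dots+v_g.
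\]
Let $T=T_g$ be the simplex with vertices $v_k,v'_l$ for $1\le k,l\le g$.
For $g=2$ this is a Reeve tetrahedron.
Thickenings of such simplices in the direction $e$ are a known source of polytopes with holes; see \cite[Exercise~2.24]{BG} and \cite{LM}.

Every $(x,n)\in\RR^{2g-1}\times\RR$ can be written as
\[
(x,n)=\sum_k\alpha_k(v_k,1)+\sum_l\beta_l(v'_l,1)+\gamma(e,0),
\]
with integer coefficients if $(x,n)$ is a lattice point.
The coefficients are unique up to the \emph{shifts} $(\alpha_k,\beta_l,\gamma)\mapsto(\alpha_k-\rho,\beta_l+\rho,\gamma-q\rho)$.
So we have well-defined integral linear forms
\[
t_k=q\alpha_k-\gamma,\qquad t'_l=q\beta_l+\gamma,\qquad c_{kl}=\alpha_k+\beta_l .
\]

\begin{lemma}\label{lem:reeve}
Let $n,\ell\ge0$ be real numbers.
\begin{enumerate}
\item A point $x$ lies in $nT+[0,\ell]e$ if and only if $t_k\ge-\ell$, $t'_l\ge0$ and $c_{kl}\ge0$ hold at $(x,n)$ for all $k,l$.
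\end{enumerate}
Now let $n,\ell\in\NN$, and let $x$ be a lattice point of $nT+[0,\ell]e$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $n<g$ or $\ell\ge g$, then $x$ is a sum of $n$ vertices of $T$ and a vector $\gamma e$ with $\gamma\in\{0,\dots,\ell\}$.
\item If $n\ge g$, then $x$ is a sum of $n-g$ vertices of $T$, a lattice point of $gT$, and a vector $\gamma e$ with $\gamma\in\{0,\dots,\ell\}$.
\item The point $\sigma+ge$ of $gT$ is not a sum of $g$ vertices of $T$ and a vector $\gamma e$ with $0\le\gamma\le g-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (1) are clearly necessary.
Suppose they hold, and shift so that $\min_l\beta_l=0$.
Then $\mu=\min_k\alpha_k$ is nonnegative and $0\le\gamma\le q\mu+\ell$.
Shifting by $\rho=\min(\mu,\gamma/q)$ keeps all $\alpha_k,\beta_l$ nonnegative and brings $\gamma$ into $[0,\ell]$.
This proves (1).

For lattice points, shift by $\rho=\min(\mu,\floor{\gamma/q})$ instead.
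The new coefficients are nonnegative integers, and either $\gamma\le\ell$, or $\ell<\gamma\le g$ and all $\alpha_k\ge1$.
The second alternative requires $n\ge g>\ell$, which proves (2).
In that alternative $\sigma+\gamma e$ is a lattice point of $gT$, which proves (3).

Finally, $(\sigma+ge,g)$ has just two integral representations with all $\alpha_k,\beta_l\ge0$.
They have $\gamma=g$ and $\gamma=-1$, which proves (4).
\end{proof}

By (2), the only lattice points of $T$ are its vertices.

\begin{corollary}\label{cor:seed}
The polytope $T+[0,e]$ is IDP, the pair $(T,[0,e])$ is a lattice decomposition of it, and
\[
\Gen(T)=\{0,g-1\},\qquad \Gen([0,e])=\{0\}.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:reeve}(2) with $(n,\ell)$ equal to $(j,j)$, $(j,j+1)$ and $(j+1,j)$.
Its hypothesis fails only for $(n,\ell)=(g,g-1)$, and Lemma~\ref{lem:reeve}(4) then gives a point which does not decompose.
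\end{proof}

\subsection{A family of counterexamples}

We now place a thickened simplex inside a nearly Gorenstein polytope, using few extra dimensions.

\begin{construction}\label{con:family}
Choose positive integers $m_1\mid m_2\mid\dots\mid m_r\mid g$ with $m_1=1$ and $m_1+\dots+m_r=g-1$.
For $\tau\in\RR^r$ put $\eta=\eta(\tau)=\sum_i m_i\tau_i$.
Let $S$ be the lattice simplex $\{\tau\ge0 : \eta(\tau)=g\}$.
In $\RR^{2g-1}\times\RR^r$, define
\[
U=T\times\{0\},\qquad
W=\conv\bigl((gT-\sigma)\times\{0\}\ \cup\ [0,e]\times S\bigr),\qquad P=U+W.
\]
\end{construction}

\begin{theorem}\label{thm:family}
The polytope $P$ of Construction~\ref{con:family} has dimension $2g+r-1$, is IDP, and is nearly Gorenstein of codegree one.
The minimal generators of its canonical module have degrees exactly $1$ and $g$.
\end{theorem}

\begin{proof}
Let $i,j\in\NN$.
The polytope $iU+jW$ lies over $\{\tau\ge0 : \eta\le jg\}$, and its fibre over $\tau$ is
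\[
iT+(j-\eta/g)(gT-\sigma)+[0,\eta/g]e .
\]
At $(\sigma,g)$, the forms $t_k$, $t'_l$, $c_{kl}$ take the values $q$, $0$, $1$.
By Lemma~\ref{lem:reeve}(1), the polytope $iU+jW$ is therefore given by
\begin{equation}\label{eq:ineq}
t_k(x,i)\ge\eta-jq,\qquad t'_l(x,i)\ge0,\qquad g\,c_{kl}(x,i)\ge\eta-jg,\qquad \tau\ge0,\qquad\eta\le jg .
\end{equation}

Take $(i,j)=(0,1)$ and $o=(e,1,\dots,1)$.
Here $\eta=g-1$, $t_k=-1$, $t'_l=1$ and $c_{kl}=0$, so $o$ satisfies each inequality in \eqref{eq:ineq} with slack exactly one.
In particular $o$ is an interior point of $W$.
For each facet $F$ of $P$, one of the linear forms in \eqref{eq:ineq} is a positive integer multiple of $n_F$.
Hence $\delta_F(o;W)$ is a positive integer which is at most one.
So the hypothesis of Lemma~\ref{lem:criterion} holds with $a=1$.

Next we describe the lattice points of $iU+jW$ over a lattice point $\tau$.
Put $b=\lceil\eta/g\rceil$.
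For integral $x$, the third inequality in \eqref{eq:ineq} is equivalent to $c_{kl}(x,i)\ge b-j$.
Thus $(x,\tau)\in iU+jW$ if and only if
\begin{equation}\label{eq:fibre}
x+(j-b)\sigma\in nT+[0,\ell]e,\qquad\text{where } n=i+g(j-b)\text{ and }\ell=bq-\eta\ge b.
\end{equation}
Over $\tau=0$, the lattice points of $W$ and $P$ are those of $gT-\sigma$ and $(g+1)T-\sigma$.
Over $\tau\ne0$, they are the points $\gamma e$ and $v+\gamma e$, respectively, where $v$ is a vertex of $T$ and $\gamma\in\{0,\dots,q-\eta\}$.
Together with Lemma~\ref{lem:reeve}(3), this shows that $(U,W)$ is a lattice decomposition.

Now let $j\ge1$ and $i\in\{j,j+1\}$.
We claim that a lattice point $(x,\tau)$ of $iU+jW$ is a sum of $j$ points of $P_\ZZ$ and $i-j$ points of $U_\ZZ$, unless $i=j+1=g$ and $\eta=jg$.

List the unit vectors that sum to $\tau$ in order of decreasing weight $m_i$.
By the divisibility assumption, the partial sums of the weights do not skip a multiple of $g$.
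So $\tau=\tau^{(1)}+\dots+\tau^{(b)}$ with $\tau^{(p)}\in\NN^r$ and $1\le\eta(\tau^{(p)})\le g$.
Note that $\sum_p\bigl(q-\eta(\tau^{(p)})\bigr)=\ell$.

If $b<j$, then $n\ge g$, and we apply Lemma~\ref{lem:reeve}(3) to \eqref{eq:fibre}.
We give one vertex to each $\tau^{(p)}$ and distribute $\gamma e$ among these $b$ summands.
We give $i-j$ vertices to $U$.
What remains can be grouped into $j-b$ lattice points of $(g+1)T$, and subtracting $\sigma$ from each gives $j-b$ points of $P$ over $0$.

If $b=j$, then $n=i$ and $\ell\ge j$.
Lemma~\ref{lem:reeve}(2) gives the decomposition in the same way, unless $i\ge g>\ell$.
This forces $i=j+1=g$ and $\ell=j$, that is, $\eta=jg$.
The claim follows.

The case $i=j$ shows that $P$ is IDP, and the case $i=j+1$ shows that $\Gen(U)\subseteq\{0,g-1\}$.
Choose a lattice point $\tau\ge0$ with $\eta(\tau)=(g-1)g$.
By \eqref{eq:fibre}, the point $(\sigma+ge,\tau)$ lies in $U+(g-1)P$.
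If $g-1\notin\Gen(U)$, this point is a sum of one point of $U_\ZZ$ and $g-1$ points of $P_\ZZ$.
Each of the latter must have $\eta=g$, so its first component is $v$ or $v+e$ for a vertex $v$ of $T$.
This contradicts Lemma~\ref{lem:reeve}(4).
Hence $\Gen(U)=\{0,g-1\}$, and Lemma~\ref{lem:criterion}(3) completes the proof.
\end{proof}

\begin{example}\label{ex:four}
Take $g=2$ and $r=1$.
Then $P\subset\RR^4$ is the convex hull of the columns of
\[
\left(\begin{array}{rrrrrrrrrrrr}
-1&2&-1&2&0&0&1&1&0&0&1&1\\
0&0&3&-3&0&0&0&0&1&1&-1&-1\\
0&0&0&9&0&1&0&1&0&1&3&4\\
0&0&0&0&2&2&2&2&2&2&2&2
\end{array}\right).
\]
It is IDP and nearly Gorenstein.
Its interior lattice points are
\[
(0,0,1,1),\qquad(1,0,1,1),\qquad(0,1,1,1),\qquad(1,-1,4,1).
\]
The point $(1,0,3,3)$ is interior to $2P$.
Subtracting any of the four points above from it gives a lattice point with last coordinate $2$ which is not a column of the matrix, and hence is not in $P$.
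So $P$ is not level.
\end{example}

\begin{corollary}\label{cor:spread}
For every $d\ge4$ there is a nearly Gorenstein IDP polytope of dimension $d$ which is not level.
Moreover, $d/2-O(\sqrt d)\le\Delta(d)\le d/2$.
\end{corollary}

\begin{proof}
In Construction~\ref{con:family} we may replace $(U,W,o)$ by $(U\times\{0\},W\times[-1,1],(o,0))$.
By Lemmas~\ref{lem:criterion} and~\ref{lem:product}, this raises the dimension by one and preserves the other conclusions of Theorem~\ref{thm:family}.
Example~\ref{ex:four} now gives the first statement.

For $g=c2^k$ with $c,k\ge1$, take the weights $1,2,\dots,2^{k-1}$ followed by $c-1$ copies of $2^k$.
The resulting polytope has dimension $2g+k+c-2$.
For large $d$, choose $k$ with $2^k\le\sqrt d<2^{k+1}$, and then the largest $c$ for which this dimension is at most $d$.
This gives $\Delta(d)\ge g-1=d/2-O(\sqrt d)$.

The upper bound is a consequence of the work of Hibi and Miyashita.
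Let $P$ be IDP and nearly Gorenstein, and take $\kk$ of characteristic zero.
By \cite[Theorem~1 and the discussion after it]{HiMi}, we have $h^*_0\le\dots\le h^*_{\lceil s/2\rceil}$, and the generic Artinian reduction of $A(P)$ has the strong Lefschetz property.
Its socle therefore lies in degrees $i\ge\lceil s/2\rceil$.
Socle elements of degree $i$ correspond to minimal generators of $\omega$ of degree $d+1-i$.
So these generators have degrees between $a_P$ and $a_P+\floor{s/2}$, and $s\le d$.
\end{proof}

\subsection{Realising every lattice decomposition}

The second step of the following proof is the wedge construction which Haase and Melnikov \cite{HaMe} used to embed polytopes as faces of reflexive polytopes.
We apply it to both summands at once.

\begin{theorem}\label{thm:universal}
Let $(U,W)$ be a lattice decomposition of an IDP polytope $P$, with $U$ not a point, and let $a\ge1$.
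Then $P$ is a face of a nearly Gorenstein IDP polytope of codegree $a$ whose canonical and anticanonical modules have minimal generators of degrees exactly $a+\Gen(U)$ and $1-a+\Gen(W)$.
\end{theorem}

\begin{proof}
\emph{Step 1: creating an interior point.}
Choose $N\ge d+1$ such that the conclusion of Lemma~\ref{lem:large} holds for both summands and all $n\ge N$.
Put
\[
U'=U\times\{0\},\qquad W'=\conv\bigl(W\times\{0\}\ \cup\ (W+2NP)\times\{2\}\bigr),\qquad P'=U'+W'.
\]
The slice of $iU'+jW'$ at height $z\in[0,2j]$ is $iU+jW+zNP$.
In particular, $P$ is the facet of $P'$ at height $0$.

A lattice point of $jP'$ at height $z$ is a sum of $j+zN$ points of $P_\ZZ$.
Writing $z$ as a sum of $j$ elements of $\{0,1,2\}$ shows that $P'$ is IDP.
For $j=1$, splitting one of the summands into a point of $U_\ZZ$ and a point of $W_\ZZ$ shows that $(U',W')$ is a lattice decomposition.

We check that $\Gen(V')=\Gen(V)$ for $V\in\{U,W\}$.
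Let $j\ge1$, and consider a lattice point of $V'+jP'$ at height $z$.
If $z=0$, its decompositions are those of the corresponding point of $V+jP$.
If $z\ge1$, then by the choice of $N$ it is a sum of a point of $V_\ZZ$ and $j+zN$ points of $P_\ZZ$.
Put $z'=\min(z,2)$.
Any $1+z'N$ of the latter points add up to a lattice point of $P'$ at height $z'$, and the remainder lies in $V'+(j-1)P'$.
So no new generators appear.

Since $N\ge d+1$, the slice $W+NP$ has an interior lattice point, and hence so does $W'$.
Therefore $(a-1)U'+aW'=W'+(a-1)P'$ has an interior lattice point $o$.
We rename $P',U',W'$ as $P,U,W$.
Then $\delta_F=\delta_F(o;(a-1)U+aW)$ is a positive integer for every facet $F$.

\emph{Step 2: making all $\delta_F$ equal to one.}
Suppose that $\delta_F\ge2$.
For $V=iU+jW$ with $i,j\in\NN$, define the lattice polytope
\[
\widetilde V=\{(x,\tau) : x\in V,\ 0\le\tau\le\delta_F(x;V)\}.
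\]
Since $\delta_F(x_1+x_2;V_1+V_2)=\delta_F(x_1;V_1)+\delta_F(x_2;V_2)$, we have $\widetilde V=i\widetilde U+j\widetilde W$.
For the same reason, every decomposition of a lattice point $x$ lifts to a decomposition of any lattice point $(x,\tau)$ above it.
Conversely, decompositions project.
Hence $\widetilde P$ is IDP, $(\widetilde U,\widetilde W)$ is a lattice decomposition, and both sets $\Gen$ are unchanged.
The polytope $P$ is the facet $\tau=0$ of $\widetilde P$.

The primitive facet normals of $\widetilde P$ are $\tau$, $n_F-\tau$, and $n_G$ for $G\ne F$.
For the point $(o,1)$, the corresponding numbers are $1$, $\delta_F-1$ and $\delta_G$.
Thus $\sum_G(\delta_G-1)$ has dropped by one.
After finitely many steps it is zero, and Lemma~\ref{lem:criterion}(3) applies.
\end{proof}

\begin{corollary}\label{cor:any}
Theorem~\ref{thm:any_intro} holds.
\end{corollary}

\begin{proof}
Take the product of the following pairs: the pair $([0,1],[0,1])$; the pair $(T_{j+1},[0,e])$ for each nonzero $j\in A$; and the pair $([0,e],T_{j+1})$ for each nonzero $j\in B$.
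By Corollary~\ref{cor:seed} and Lemma~\ref{lem:product}, this is a lattice decomposition $(U,W)$ of an IDP polytope with $\Gen(U)=A$ and $\Gen(W)=B$.
Now apply Theorem~\ref{thm:universal}.
\end{proof}

\section{Level nearly Gorenstein polytopes}\label{sec:level}

\subsection{Polytopes of dimension at most three}

\begin{theorem}\label{thm:three}
Every nearly Gorenstein IDP polytope of dimension at most three is level.
\end{theorem}

The main work is the following proposition.
It says that a lattice point of $2U$, although possibly not a sum of two lattice points of $U$, is within one step of being so.

\begin{proposition}\label{prop:key}
Let $P=U+W\subset\RR^3$, where $U$ and $W$ are lattice polytopes and $h_F(W)=1$ for every facet $F$ of $P$.
Let $x\in\ZZ^3$ satisfy $\delta_F(x;2U)\ge1$ for all $F$.
Then $x\in U_\ZZ+P_\ZZ$.
\end{proposition}

Under these hypotheses $W$ is reflexive, and every $n_F$ lies in its polar polytope $W^*$.
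The point $x$ is interior to $2U$, so $U$ is three-dimensional, and its facet normals are among the $n_F$.
Our task is to find $u\in\ZZ^3$ with
\begin{equation}\label{eq:goal}
\delta_F(u;U)\ge0\qquad\text{and}\qquad\delta_F(x-u;U)\ge-1\qquad\text{for all }F.
\end{equation}
We first find a short relation among the lattice points of $W$.

\begin{lemma}\label{lem:relation}
Let $W\subset\RR^3$ be reflexive.
For some $r\in\{1,2,3\}$ there are $w_0,\dots,w_r\in W_\ZZ$ such that $w_0+\dots+w_r=0$ and $w_1,\dots,w_r$ are part of a lattice basis.
\end{lemma}

\begin{proof}
Starting from the face fan of $W$, perform a star subdivision at each boundary lattice point in turn.
The result is a projective simplicial fan.
Each maximal cone is spanned by a triangle which has no lattice points but its vertices and lies at lattice distance one from the origin.
So the fan is unimodular.
By a theorem of Batyrev \cite[Proposition~3.2]{Bat}, a projective unimodular fan has a primitive collection with sum zero.
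Proper subsets of a primitive collection span cones of the fan, so it has the required form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose $w_0,\dots,w_r$ as in Lemma~\ref{lem:relation}.
The integers $n_F(w_i)$ are at least $-1$ and sum to zero, so $-1\le n_F(w_i)\le r$.

\medskip
\emph{Case $r=3$.}
Every class in $\ZZ^3/2\ZZ^3$ contains a vector $v$ of the form $0$, $w_i$ or $w_i+w_j$ with $i\ne j$.
For such $v$ we have $-2\le n_F(v)\le3$.
Choose $v\equiv x$ and put $u=(x+v)/2$.
Then
\[
\delta_F(u;U)=\frac{\delta_F(x;2U)+n_F(v)}2\ge-\frac12,\qquad
\delta_F(x-u;U)=\frac{\delta_F(x;2U)-n_F(v)}2\ge-1.
\]
Both numbers are integers, so \eqref{eq:goal} holds.

\medskip
\emph{Case $r=2$.}
Let $H$ be the plane spanned by the $w_i$, and let $\lambda$ be a primitive linear form vanishing on $H$.
Call a point $y$ \emph{exceptional} if $3y\in\ZZ^3$ but $y\notin\ZZ^3$.
We claim that there is a non-exceptional point $y\in U$ with $\lambda(y)\in\ZZ$ and $x-y\in U$.

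If $\lambda(x)$ is even, take $y=x/2$.
Otherwise let $\lambda(x)=2k+1$, and let $A$ and $B$ be the slices of $U$ at $\lambda=k$ and $\lambda=k+1$.
No vertex of $U$ lies strictly between these planes, so the slice of $2U$ through $x$ is $A+B$.
As $x$ is interior to $2U$, the set $A+B$ is two-dimensional, and $x=y+y'$ with $y,y'$ in the relative interiors of $A,B$.
If the direction spaces of $A$ and $B$ share a line, we can move $y$ and $y'$ oppositely along it to make $y$ non-exceptional.

Otherwise $\dim A+\dim B=2$.
A slice of dimension less than two is a face of $U$.
So if $A$ or $B$ is a point, it is a vertex, and $y$ is a lattice point.
If both are segments, then $U=\conv(A\cup B)$ is a tetrahedron.
The normals of its two facets containing $A$ restrict to nonzero forms on $H$ which are negative multiples of each other.
Each of the two triples $(n_F(w_0),n_F(w_1),n_F(w_2))$ is a permutation of $(-1,0,1)$ or $(-1,-1,2)$, and only the first type is compatible with this.
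Hence $A$ is parallel to some $w_i$.
Similarly $B$ is parallel to some $w_j$, with $j\ne i$.
These two vectors form a basis of $H\cap\ZZ^3$ and both segments have integral endpoints, so $y$ is again a lattice point.
This proves the claim.

Choose $u_0\in\ZZ^3$ with $\lambda(u_0)=\lambda(y)$.
After exchanging $w_1$ and $w_2$ if necessary, $u_0-y$ is congruent modulo $H\cap\ZZ^3$ to $\alpha w_1+\beta w_2$ with $0\le\alpha\le\beta<1$.
The same class contains all three vectors
\[
\alpha w_1+\beta w_2,\qquad(1-\alpha)w_0+(\beta-\alpha)w_2,\qquad(1-\beta)w_0+(1+\alpha-\beta)w_1 .
\]
Their coefficients are nonnegative, and their coefficient sums add up to $3$.
These sums all equal $1$ only if $(\alpha,\beta)=(1/3,2/3)$, which is excluded because $y$ is not exceptional.
So one of the three vectors, say $\xi$, has coefficient sum less than $1$, and then $-1<n_F(\xi)<2$.
The lattice point $u=y+\xi$ satisfies $\delta_F(u;U)>-1$ and $\delta_F(x-u;U)>-2$.
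This gives \eqref{eq:goal}.

\medskip
\emph{Case $r=1$.}
Choose coordinates with $w_1=(0,0,1)$, so that $\pm w_1\in W$.
Every facet normal of $U$ has last coordinate $0$ or $\pm1$.
Hence
\[
U=\{(z,y) : z\in\bar U,\ f_-(z)\le y\le f_+(z)\},
\]
where $\bar U$ is a lattice polygon, $f_-$ is a maximum of integral affine functions, and $f_+$ is a minimum of such functions.
Write $x=(\bar x,x_3)$ and $z'=\bar x-z$.
For each lattice point $z$ of $\bar U\cap(\bar x-\bar U)$, put
\[
I_z=[\,f_-(z)+f_-(z'),\ f_+(z)+f_+(z')\,].
\]
For every integer $y\in I_z$, the point $(\bar x,y)$ lies in $U_\ZZ+U_\ZZ$.
If $x_3$ is within distance one of some $I_z$, then $x\in U_\ZZ+U_\ZZ+W_\ZZ$ and we are done.
So suppose that every $z$ is either \emph{high}, meaning $\min I_z\ge x_3+2$, or \emph{low}, meaning $\max I_z\le x_3-2$.

Both types occur.
Indeed, $(\bar x,2f_+(\bar x/2))$ is a lattice point in twice an upper facet of $U$.
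That facet is IDP, so some $z$ has $\max I_z=2f_+(\bar x/2)\ge x_3$, and this $z$ is high.
The lower facets give a low point in the same way.

If $z$, $\tilde z$ and $\bar x/2$ are collinear, then one of the segments $[z,z']$ and $[\tilde z,\tilde z']$ contains the other.
By convexity of $f_-$ and concavity of $f_+$, the intervals $I_z$ and $I_{\tilde z}$ are then nested, so $z$ and $\tilde z$ have the same type.
A high $z$ and a low $\tilde z$ therefore span a nondegenerate parallelogram $\conv(z,\tilde z,z',\tilde z')$.
Choose them so that this parallelogram has as few lattice points as possible.
A lattice point in it other than a vertex could replace $z$ or $\tilde z$, according to its type, giving a smaller parallelogram.
So there is no such point, and we may assume that
\[
z=(0,0),\qquad z'=(1,1),\qquad\tilde z=(1,0),\qquad\tilde z'=(0,1).
\]
After an integral shear, $f_-(0,0)=f_+(1,0)=f_+(0,1)=0$.
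Then $q=f_-(1,1)$ satisfies $q=\min I_z-\max I_{\tilde z}\ge4$.

Let $\nu_1,\nu_2$ be the normals of lower facets of $U$ through $(0,0,0)$ and $(1,1,q)$, respectively.
Let $\nu_3,\nu_4$ be the normals of upper facets through $(1,0,0)$ and $(0,1,0)$, respectively.
Each $\nu_i$ is minimised over these four points at its own point.
Writing $\nu_i=(\alpha_i,\beta_i,\pm1)$, with the plus sign for $i=1,2$, we obtain
\[
\alpha_1,\beta_1\ge0,\qquad\alpha_2,\beta_2\le-q,\qquad\alpha_3\le0,\quad\beta_3\ge q,\qquad\alpha_4\ge q,\quad\beta_4\le0 .
\]
So $\nu_1-\nu_2=(C_1,C_2,0)$ and $\nu_4-\nu_3=(D_1,-D_2,0)$ with $C_1,C_2,D_1,D_2\ge4$.
The tetrahedron $\conv(\nu_1,\dots,\nu_4)\subseteq W^*$ meets the plane of last coordinate zero in a translate of the parallelogram
\[
\Pi=\{\theta_1(C_1,C_2)+\theta_2(D_1,-D_2) : |\theta_1|,|\theta_2|\le\tfrac14\}.
\]
A point $(\xi_1,\xi_2)$ has coordinates
\[
\theta_1=\frac{D_2\xi_1+D_1\xi_2}{C_1D_2+C_2D_1},\qquad\theta_2=\frac{C_2\xi_1-C_1\xi_2}{C_1D_2+C_2D_1},
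\]
so the interior of $\Pi$ contains $[-1,1]\times(-1,1)$.
Every translate of this rectangle contains at least two lattice points.
Hence $W^*$ has at least two interior lattice points.
This is impossible, since the origin is the only interior lattice point of a reflexive polytope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may take $\kk=\mathbb C$.
A standard graded Cohen--Macaulay domain over $\mathbb C$ whose $h$-polynomial has degree at most two is level, by a theorem of Yanagawa \cite{Yan} (see also the introduction of \cite{HY}).
As $s=d+1-a_P$, it remains to treat $d=3$ and $a_P=1$.

Put $U=\floor{P}$ and $W=\{P\}$.
By Theorem~\ref{thm:HKMM}, we have $P=U+W$ and $h_F(W)=1$ for all $F$.
By Lemma~\ref{lem:criterion}(1) and the IDP, it suffices to show that every lattice point $x$ of $U+jP=(j+1)U+jW$ lies in $U_\ZZ+(jP)_\ZZ$, for $j\ge1$.
Let $m\in\{0,\dots,j\}$ be minimal with $x\in(j+1)U+mW$.

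Suppose that $\delta_F(x;(j+1)U+mW)=0$ for some $F$.
This is always the case if $m\ge1$.
Then $x$ lies in the sum of the faces of $U$ and $jU+mW$ on which $n_F$ is minimal.
These faces lie in parallel lattice planes, and the first is a Minkowski summand of the second.
Theorem~\ref{thm:plane} gives $x\in U_\ZZ+(jU+mW)_\ZZ$.
Since $0\in W$, we have $jU+mW\subseteq jP$, as required.

Otherwise $m=0$ and $\delta_F(x;(j+1)U)\ge1$ for all $F$.
If $j\ge2$, we apply Theorem~\ref{thm:BGT} to $U$ and use $jU\subseteq jP$.
If $j=1$, we apply Proposition~\ref{prop:key}.
\end{proof}

\subsection{Polymatroids and $G$-polytopes}

Call a set of lattice vectors \emph{unimodular} if each of its linearly independent subsets is part of a lattice basis.
The first paragraph of the next proof is a known argument from discrete convexity \cite{DK,How}.

\begin{theorem}\label{thm:unimodular}
Let $P$ be a lattice polytope of codegree $a$.
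Suppose that its primitive edge directions, or its primitive facet normals, form a unimodular set.
Then $P$ is nearly Gorenstein if and only if $P=\floor{aP}+\{P\}$.
In this case, each of $\omega$ and $\omega^{-1}$ is generated in a single degree.
\end{theorem}

\begin{proof}
Let $V,V'$ be lattice polytopes whose normal fans are refined by that of $P$, and let $x\in(V+V')_\ZZ$.
We show that every vertex $y$ of $V\cap(x-V')$ is a lattice point.
If the facet normals are unimodular, this holds because $d$ linearly independent forms $n_F$ take integer values at $y$.
Suppose instead that the edge directions are unimodular.
Let $E$ and $E'$ be the smallest faces of $V$ and $V'$ containing $y$ and $x-y$.
As $y$ is a vertex, their direction spaces meet only in $0$.
Each space has a basis of primitive edge directions of $P$, and the union of the two bases is part of a lattice basis.
Choose vertices $v\in E$ and $v'\in E'$.
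The lattice vector $x-v-v'=(y-v)+(x-y-v')$ has integer coordinates in this union, so $y-v$ is a lattice vector.
In both cases we conclude that $(V+V')_\ZZ=V_\ZZ+V'_\ZZ$.

In particular, $P$ is IDP.
The condition $P=\floor{aP}+\{P\}$ is necessary by Theorem~\ref{thm:HKMM}.
If it holds, then $(U,W)=(\floor{aP},\{P\})$ is a lattice decomposition with $\Gen(U)=\Gen(W)=\{0\}$.
By Lemma~\ref{lem:criterion}, the polytope $P$ is nearly Gorenstein and $\omega$ is generated in degree $a$.
If $U$ is not a point, the same lemma shows that $\omega^{-1}$ is generated in degree $1-a$.
If $U$ is a point, then both modules are principal.
\end{proof}

\begin{corollary}\label{cor:polymatroid}
Theorem~\ref{thm:poly_intro} holds.
\end{corollary}

\begin{proof}
Every edge of a polymatroid is parallel to a unit vector or to a difference of two unit vectors \cite{Top}, and these vectors form a unimodular set.
So Theorem~\ref{thm:unimodular} applies.
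Every $G$-polytope is an integral polymatroid \cite[Introduction]{HSF}.
\end{proof}

One natural case is left open by our results.

\begin{question}\label{q:smooth}
Is every smooth nearly Gorenstein polytope level?
\end{question}

Oda \cite{Oda} asked whether $(V+P)_\ZZ=V_\ZZ+P_\ZZ$ whenever $P$ is smooth and its normal fan refines that of the lattice polytope $V$.
By Lemma~\ref{lem:criterion}, Question~\ref{q:smooth} only requires this for the polytopes $V=\floor{aP}+jP$.

\begin{thebibliography}{99}

\bibitem{Bat} V.~V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem{BG} W.~Bruns and J.~Gubeladze, \emph{Polytopes, Rings, and $K$-Theory}, Springer, 2009.

\bibitem{BGT} W.~Bruns, J.~Gubeladze and N.~V. Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997), 123--160.

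\bibitem{DK} V.~I. Danilov and G.~A. Koshevoy, \emph{Discrete convexity and unimodularity. I}, Adv. Math. \textbf{189} (2004), 301--324.

\bibitem{Fak} N.~Fakhruddin, \emph{Multiplication maps of linear systems on smooth projective toric surfaces}, arXiv:math/0208178.

\bibitem{HaMe} C.~Haase and I.~V. Melnikov, \emph{The reflexive dimension of a lattice polytope}, Ann. Comb. \textbf{10} (2006), 211--217.

\bibitem{HNPS} C.~Haase, B.~Nill, A.~Paffenholz and F.~Santos, \emph{Lattice points in Minkowski sums}, Electron. J. Combin. \textbf{15} (2008), Note 11.

\bibitem{HKMM} T.~Hall, M.~K\"olbl, K.~Matsushita and S.~Miyashita, \emph{Nearly Gorenstein polytopes}, arXiv:2303.13084.

\bibitem{HHS} J.~Herzog, T.~Hibi and D.~I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. \textbf{233} (2019), 133--165.

\bibitem{HiMi} T.~Hibi and S.~Miyashita, \emph{Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors}, arXiv:2611.31151.

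\bibitem{HSF} T.~Hibi and S.~A. Seyed Fakhari, \emph{Bounded powers of edge ideals: nearly Gorenstein polytopes}, arXiv:2610.24438.

\bibitem{HY} A.~Higashitani and K.~Yanagawa, \emph{Non-level semi-standard graded Cohen--Macaulay domain with $h$-vector $(h_0,h_1,h_2)$}, arXiv:1610.03157.

\bibitem{How} B.~J. Howard, \emph{Edge unimodular polytopes}, in: Mini-workshop on projective normality of smooth toric varieties, Oberwolfach Rep. \textbf{4} (2007).

\bibitem{LM} M.~Laso\'n and M.~Micha{\l}ek, \emph{Non-normal very ample polytopes: constructions and examples}, Exp. Math. \textbf{26} (2017), 130--137.

\bibitem{Miy} S.~Miyashita, \emph{Levelness versus nearly Gorensteinness of homogeneous domains}, arXiv:2206.00552.

\bibitem{Oda} T.~Oda, \emph{Problems on Minkowski sums of convex lattice polytopes}, arXiv:0812.1418.

\bibitem{Top} D.~M. Topkis, \emph{Adjacency on polymatroids}, Math. Programming \textbf{30} (1984), 229--237.

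\bibitem{Yan} K.~Yanagawa, \emph{Castelnuovo's Lemma and $h$-vectors of Cohen--Macaulay homogeneous domains}, J. Pure Appl. Algebra \textbf{105} (1995), 107--116.

\end{thebibliography}

\end{document}
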